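\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,array,theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\MM}{{\cal M}}
\newcommand{\MMt}{\widetilde{\cal M}}
\newcommand{\UU}{{\cal U}}
\newcommand{\hol}{\mathfrak h}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\fin}{\hspace*{\fill}$\Box$\medskip}

\theoremstyle{change}
\newtheorem{enonce}{}[section]
\newtheorem{prop}[enonce]{Proposition}
\newtheorem{lem}[enonce]{Lemma}
\newtheorem{te}[enonce]{Theorem}
\newtheorem{cor}[enonce]{Corollary}
\theorembodyfont{\rmfamily}
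\newtheorem{de}[enonce]{Definition}
\newtheorem{notation}[enonce]{Notation}
\newtheorem{rem}[enonce]{Remark}
\newtheorem{reminder}[enonce]{Reminder}
\newtheorem{reminder-notation}[enonce]{Reminder/Notation}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\bf THE CURVATURE OF A COMPACT SPECIAL K\"AHLER MANIFOLD:\\ INDEFINITE CASE}\bigskip\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{0.88\textwidth}{\small {\bf Abstract.} By a theorem of Lu, conjectured by Freed, a complete special K\"ahler metric is flat if it is definite. We find what remains of this statement for compact manifolds and arbitrary complex signature $(p,q)$. Flatness is forced exactly when $pq=0$ or $(p,q)=(1,1)$. A compact special K\"ahler surface is flat, and is finitely covered by a torus or by a Kodaira surface. In each of the other signatures we build a compact, geodesically complete, non-flat example. The holonomy need not even be solvable: each finite dimensional real Lie algebra embeds in the holonomy algebra of some compact special K\"ahler manifold.\medskip

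\noindent{\bf M.S.C.\@ 2020:} 53C50, 53C55, 53C29, secondary 32J15, 53C26, 57N16, 22E25.}
\end{center}

We determine the signatures in which a compact special K\"ahler manifold can be curved. Let us first say where this question comes from.\\

\noindent{\bf Motivation.} A K\"ahler manifold is called (affine) special if it carries a flat, torsion free, symplectic connection $\nabla$ for which the complex structure is a closed vector valued 1-form. This is the geometry of the scalar fields of rigid $N=2$ supersymmetry, and of the bases of algebraic integrable systems, see \cite{freed}. Locally it is very abundant, as it depends on one arbitrary holomorphic function. Globally it is rigid. Freed conjectured in \cite{freed}, and Lu proved in \cite{lu}, that a complete special K\"ahler metric is flat. Baues and Cort\'es \cite{bc1} gave a second proof, through the Calabi--Pogorelov theorem on parabolic affine spheres.

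Both proofs need the metric to be definite. Yet indefinite special K\"ahler metrics arise naturally: for instance, the one attached to the periods of a family of Calabi--Yau threefolds has index one. Their local theory is found in \cite{acd,lledo}. On the global side, Baues and Cort\'es \cite{bc2} constructed and classified the complete flat models with constant cubic form. In these, $\nabla$ may differ from the Levi-Civita connection, which is impossible for complete definite metrics. However their metric is still flat. So one is led to ask:
\begin{center}
In which signatures does compactness force a special K\"ahler metric to be flat?
\end{center}

To my knowledge, \cite{bc2} is the closest earlier work, and the question was unanswered in every indefinite signature. Compact non-flat pseudo-K\"ahler nilmanifolds are known, see {\em e.g.\@} \cite{latorre-ugarte}, but a special structure is a much stronger requirement: in particular it makes the manifold an affine one. We answer the question in all signatures. The answer has two parts: {\bf (i)} a rigidity theorem, in which no homogeneity and no completeness is assumed; {\bf (ii)} a construction, which also shows that the curvature can generate large holonomy algebras.\\

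\noindent{\bf Contents and structure of the article.} Part \ref{generalites} recalls the holomorphic immersion attached to a special K\"ahler manifold, in \S\ref{immersion}, and the expression of the curvature, in \S\ref{courbure}. {\bf The main results}, Theorems \ref{principal} and \ref{holonomie}, are stated in \S\ref{enonces}.\medskip

Part \ref{rigidite} is about rigidity. By looking at the commutant of the affine holonomy we show, in any dimension, that a holomorphic action of a compact complex torus is generated by parallel vector fields, see Proposition \ref{tore}. With the Enriques--Kodaira classification and Klingler's theorem on the Euler characteristic, this settles the case of surfaces.\medskip

Part \ref{construction} builds the curved examples, from cubic forms with a large unipotent stabiliser. It ends with two questions that we do not solve.\\

\noindent{\bf General setting and some general notation.} Throughout, $(\MM,J,g)$ is a connected pseudo-K\"ahler manifold of complex dimension $n$, with K\"ahler form $\omega$ such that $g=\omega(\,\cdot\,,J\,\cdot\,)$. Compact manifolds have no boundary. We write $D$ for the Levi-Civita connection and $R$ for its curvature. The words ``flat'', ``parallel'' and ``holonomy'' refer to $D$, unless $\nabla$ is mentioned or the holonomy is called affine. The metric induces a Hermitian form $h$ on $T^{1,0}\MM$, linear in its first argument. The {\em signature} $(p,q)$ is that of $h$, so $p+q=n$. We view the holonomy algebra $\hol$ at $m\in\MM$ as a subalgebra of $\mathfrak u(T^{1,0}_m\MM,h)$. If $V$ is a real vector space, $V_\C$ is its complexification, and multilinear forms on $V$ are extended $\C$-multilinearly to $V_\C$.

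\section{Special K\"ahler metrics and their curvature}\label{generalites}

\subsection{The holomorphic immersion and the prepotential}\label{immersion}

\begin{de}
A {\em special K\"ahler structure} on $(\MM,J,g)$ is a flat, torsion free connection $\nabla$ on $T\MM$ such that $\nabla\omega=0$ and $(\nabla_XJ)Y=(\nabla_YJ)X$ for all $X,Y$.
\end{de}

This class of manifolds is stable under products, under coverings and under the change of $g$ into $-g$. It contains the flat complex tori of all signatures, with $\nabla=D$. The next two reminders are due to Freed \cite{freed} and to Alekseevsky, Cort\'es and Devchand \cite{acd}. We include their short proofs, since the signature is arbitrary here.

\begin{reminder-notation}\label{phi}
On the universal cover $\MMt$, the connection $\nabla$ identifies all tangent spaces with a fixed symplectic vector space $(E,\omega_0)$. Then $\Id$ and $J$ are closed $E$-valued 1-forms. Hence there is a map
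$$\varphi:\MMt\longrightarrow E_\C\qquad\text{with}\qquad\dd\varphi=\Id-\ii J.$$
It is a holomorphic immersion. Its real part is the developing map of $\nabla$, and $\omega=(\re\varphi)^\ast\omega_0$. Moreover $\varphi$ is equivariant for a morphism
$$\rho:\pi_1(\MM)\longrightarrow\Sp(E,\omega_0)\ltimes E_\C.$$
Notice that the linear parts are {\em real}. Replacing the translation parts by their real parts, we obtain the {\em affine holonomy} of $\nabla$.
\end{reminder-notation}

\begin{reminder}\label{prepotentiel}
As $\omega$ has type $(1,1)$, the immersion $\varphi$ is Lagrangian for $\omega_0$. The real Lagrangian subspaces are Zariski dense among the complex ones. So near a given point we can choose real linear coordinates $(x,x')$ on $E$, with $\omega_0=\sum\dd x'_j\wedge\dd x_j$, in which $\varphi=(z,\dd F_z)$ for some holomorphic function $F$, called a {\em prepotential}. Writing $z=x+\ii y$ we get:
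$$\omega=\sum_{j,k}N_{jk}\,\dd x_j\wedge\dd y_k,\qquad\text{where}\quad N=\im\Bigl(\frac{\partial^2F}{\partial z_j\partial z_k}\Bigr).$$
So $N$ is invertible and, up to a positive constant that we normalise to 1, $h(u,v)={}^t\overline v\,N\,u$. Conversely, let $F$ be holomorphic with $N$ invertible. Then $(\re z,\re\dd F_z)$ are local coordinates, and the flat connection for which they are affine is a special K\"ahler structure for this metric.
\end{reminder}

\subsection{The curvature}\label{courbure}

\begin{notation}
In the coordinates of \ref{prepotentiel}, $C$ is the symmetric trilinear form given by the third derivatives of $F$, and $C_u$ is the symmetric matrix of $C(u,\,\cdot\,,\,\cdot\,)$. At a point $m$, we denote by $\Sigma_m$ the span of the covectors $C(u,v,\,\cdot\,)$. The dual Hermitian form on covectors is $h^\ast(\sigma,\sigma')={}^t\overline{\sigma'}N^{-1}\sigma$.
\end{notation}

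\begin{lem}\label{formule}{\rm (see \cite{freed})}
For $u,v,w,w'\in T^{1,0}_m\MM$:
\begin{gather}
R(u,\overline v)=\tfrac14\,N^{-1}\,\overline{C_v}\,N^{-1}C_u\quad\text{on }T^{1,0}_m\MM,\label{R1}\\
h(R(u,\overline v)w,w')=\tfrac14\,h^\ast\bigl(C(u,w,\,\cdot\,),C(v,w',\,\cdot\,)\bigr).\label{R2}
\end{gather}
Hence $R_m=0$ if and only if $\Sigma_m$ is totally isotropic.
\end{lem}

\noindent{\bf Proof.} On $T^{1,0}\MM$ we have $D=\dd+N^{-1}\partial N$, whose curvature is $\overline\partial(N^{-1}\partial N)$. Now $\partial N(u)=\frac1{2\ii}C_u$, $\overline\partial N(\overline v)=-\frac1{2\ii}\overline{C_v}$ and $\overline\partial\partial N=0$. This gives (\ref{R1}), and (\ref{R2}) follows.\fin

In dimension two, a vector killed by the curvature has a strong consequence.

\begin{lem}\label{algebrique}
Let $n=2$. Assume that $R_m\neq0$ and that $R_m(\,\cdot\,,\,\cdot\,)\xi=0$ for some non-zero $\xi\in T^{1,0}_m\MM$. Then $h(\xi,\xi)\neq0$, and $\tr R_m(u,\overline u)>0$ for all $u\notin\C\xi$.
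\end{lem}

\noindent{\bf Proof.} The space $\Sigma_m$ is not totally isotropic. So it is a non-isotropic line or the whole cotangent plane, and in both cases it is nondegenerate. By (\ref{R2}), each covector $C(u,\xi,\,\cdot\,)$ lies in $\Sigma_m\cap\Sigma_m^\perp=\{0\}$. As $C$ is symmetric, all elements of $\Sigma_m$ vanish on $\xi$. Thus $\Sigma_m$ is a line, and $C=\beta\otimes\beta\otimes\beta$ with $h^\ast(\beta,\beta)\neq0$ and $\ker\beta=\C\xi$. The kernel of a non-isotropic covector is nondegenerate, so $h(\xi,\xi)\neq0$. Finally (\ref{R1}) gives $\tr R_m(u,\overline u)=\frac14|\beta(u)|^2\,h^\ast(\beta,\beta)^2$.\fin

\subsection{The signatures in which flatness is forced}\label{enonces}

\begin{te}\label{principal}
There is a compact, non-flat special K\"ahler manifold of signature $(p,q)$ if and only if $p\geqslant1$, $q\geqslant1$ and $p+q\geqslant3$. More precisely:\medskip

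\noindent{\bf (a)} Every compact special K\"ahler surface is flat. As a complex surface, it has a finite unramified cover which is a torus or a primary Kodaira surface. Both cases occur.\medskip

\noindent{\bf (b)} If $p,q\geqslant1$ and $p+q\geqslant3$, some compact nilmanifold carries a non-flat special K\"ahler structure of signature $(p,q)$, for which $D$ and $\nabla$ are both geodesically complete.
\end{te}

Lu's theorem \cite{lu} says that a complete, positive definite special K\"ahler metric is flat. Applied to $\pm g$, it covers the case $pq=0$. So the first sentence of Theorem \ref{principal} follows from {\bf (a)} and {\bf (b)}.

\begin{te}\label{holonomie}
For each $k\geqslant1$ there is a compact special K\"ahler nilmanifold of signature $(4k+2,4k)$, complete for $D$ and for $\nabla$, whose holonomy algebra contains $\su(k,k)\oplus\su(k,k)$. Consequently, each finite dimensional real Lie algebra is a subalgebra of the holonomy algebra of some compact special K\"ahler manifold.
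\end{te}

\begin{table}[ht!]
\centering
\begin{tabular}{|c|c|c|}
\hline
signature $(p,q)$&compact special K\"ahler metrics&proof\\
\hline\hline
$pq=0$&all flat&Lu \cite{lu}\\
$(1,1)$&all flat&\S\ref{surfaces}\\
$p,q\geqslant1$ and $p+q\geqslant3$&some are not flat&\S\ref{dimtrois}\\
$p\geqslant4k+2$ and $q\geqslant4k$&some have $\hol\supset\su(k,k)\oplus\su(k,k)$&\S\ref{grande}\\
\hline
\end{tabular}
\caption{\label{resume}{\em Theorems \ref{principal} and \ref{holonomie} at a glance.} The last line uses products with flat tori.}
\end{table}

\section{Holomorphic torus actions, and the case of surfaces}\label{rigidite}

In this part, $\MM$ is a {\em compact} special K\"ahler manifold.

\subsection{The commutant of the affine holonomy}

The first assertion below is due to Goldman and Hirsch \cite{goldman-hirsch}. The second is a standard consequence, in the spirit of \cite{fgh}.

\begin{lem}\label{commutant}
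The affine holonomy group preserves no non-empty, proper affine subspace of $E$. An invertible affine map of $E$ commuting with this group has a unipotent linear part.
\end{lem}

\noindent{\bf Proof.} Let $E'$ be a non-empty invariant affine subspace. The bundle $(\MMt\times E')/\pi_1(\MM)$ has contractible fibres, so there is a smooth equivariant map $f:\MMt\to E'$. The maps $f_t=(1-t)\re\varphi+tf$ are equivariant, so the forms $f_t^\ast\omega_0^n$ descend to cohomologous forms on $\MM$. Hence $\int_\MM f^\ast\omega_0^n=\int_\MM\omega^n\neq0$, which forces $E'=E$.

Now let $\gamma$ commute with the affine holonomy. See affine maps as linear maps of $E\oplus\R$ preserving the last coordinate, and let $\gamma_s$ be the semi-simple part of $\gamma$. It is again such a map and, as a polynomial in $\gamma$, it commutes with the affine holonomy. The hyperplane $E\oplus\{0\}$ has a $\gamma_s$-stable complementary line, on which $\gamma_s$ is the identity. So the fixed points of $\gamma_s$ in $E\times\{1\}$ form a non-empty invariant affine subspace. By the first assertion, $\gamma_s=\Id$.\fin

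\begin{prop}\label{tore}
Let a compact complex torus $T=W/\Lambda$ act holomorphically on $(\MM,J)$. Then $T$ preserves $g$ and $\nabla$, and its fundamental vector fields are parallel.
\end{prop}

\noindent{\bf Proof.} The action lifts to an action of $W$ on $\MMt$ commuting with $\pi_1(\MM)$. Each $\lambda\in\Lambda$ then acts as a central element of $\pi_1(\MM)$, still denoted by $\lambda$. By Lemma \ref{commutant}, the $\rho(\lambda)$ are commuting unipotent elements of $\Sp(E,\omega_0)\ltimes E_\C$. So $\lambda\mapsto\log\rho(\lambda)$ is additive. Extending it $\R$-linearly to $W=\Lambda\otimes\R$ and taking the exponential, we obtain a morphism
$$\rho:W\longrightarrow\Sp(E,\omega_0)\ltimes E_\C,$$
which is polynomial in the real coordinates of $W$.\\

\noindent{\em Claim.} For all $w\in W$ and $m\in\MMt$, $\varphi(w\cdot m)=\rho(w)\varphi(m)$.\medskip

\noindent{\em Proof.} Fix $m$ and set $\psi(w)=\rho(-w)\varphi(w\cdot m)$. This map is $\Lambda$-periodic, hence bounded. So the holomorphic map $w\mapsto\varphi(w\cdot m)=\rho(w)\psi(w)$ has polynomial growth, and by Liouville's theorem it is a polynomial. Then $\psi$ is polynomial in the real coordinates of $W$. Being bounded, it is constant.\\

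By the claim, $W$ acts on the developing map $\re\varphi$ through affine symplectic maps. So $T$ preserves $\nabla$ and $\omega$, and therefore $g$. The end of the argument is classical. If $X$ is a fundamental vector field, so is $JX$, hence both are Killing fields. Thus $DX$ and $D(JX)=J\,DX$ are skew adjoint. But $DX$ commutes with $J$, because $X$ is holomorphic. So $J\,DX$ is also self adjoint, and $DX=0$.\fin

\begin{lem}\label{simplement_connexe}
Every holomorphic map from a compact, connected, simply connected complex manifold to $\MM$ is constant. In particular $\MM$ contains no rational curve.
\end{lem}

\noindent{\bf Proof.} Such a map lifts to $\MMt$. The composition of the lift with $\varphi$ is holomorphic, hence constant, and $\varphi$ is an immersion.\fin

We get a first rigidity statement, valid in all dimensions and signatures.

\begin{cor}\label{calabi_yau}
Assume that $(\MM,J)$ also carries some positive definite K\"ahler metric, and that its real first Chern class vanishes. Then $g$ is flat.
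\end{cor}

\noindent{\bf Proof.} By the Beauville--Bogomolov decomposition \cite{beauville}, some finite unramified cover of $\MM$ is the product of a complex torus and of a simply connected compact complex manifold. By Lemma \ref{simplement_connexe} the second factor is a point. Proposition \ref{tore}, applied to the torus acting on itself, gives a parallel frame.\fin

\subsection{Compact special K\"ahler surfaces}\label{surfaces}

We need two known results.

\begin{te}\label{klingler}{\bf [Klingler]} {\rm (see \cite{klingler})} Let a compact manifold carry a flat, torsion free connection preserving a volume form. Then its Euler characteristic is zero.
\end{te}

\begin{te}\label{ek}{\bf [Enriques -- Kodaira]} {\rm (see \cite{bhpv}, Chapter VI)} A minimal compact complex surface is of one of the following kinds: rational or ruled; of class {\rm VII}, and then $b_1=1$; K3 or Enriques; a torus or a bi-elliptic surface; a primary or secondary Kodaira surface; properly elliptic; of general type.
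\end{te}

\begin{reminder}\label{rappels_surfaces}
The following facts are also found in \cite{bhpv}, Chapters V to VIII. The Euler characteristic of a K3 surface, of an Enriques surface or of a surface of general type is positive. A bi-elliptic surface is finitely covered by a torus, and a secondary Kodaira surface by a primary one. Primary Kodaira surfaces are principal bundles, with fibre an elliptic curve, over an elliptic curve. Any such principal bundle is a primary Kodaira surface or a torus.
\end{reminder}

\noindent{\bf Proof of Theorem \ref{principal} (a).} Let $n=2$. The properties to be shown may be checked on a finite unramified cover.\\

\noindent{\em Claim 1.} Some finite unramified cover of $\MM$ is a torus, or a principal bundle whose fibre is an elliptic curve and whose base is a curve of genus at least one.\medskip

\noindent{\em Proof.} By Lemma \ref{simplement_connexe}, $\MM$ is minimal and is neither rational nor ruled. As $\nabla\omega^2=0$, Theorem \ref{klingler} gives $\chi(\MM)=0$. This excludes K3 surfaces, Enriques surfaces and surfaces of general type. In class VII we would have $b_2=\chi(\MM)=0$, whereas $\int_\MM\omega^2\neq0$. By \ref{ek} and \ref{rappels_surfaces}, only the properly elliptic case is left to consider.

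In that case let $\MM\to B_0$ be the elliptic fibration, and let $g_0$ be the genus of $B_0$. No fibre contains a rational curve. So by Kodaira's list, the singular fibres are multiples $m_jF_j$ of smooth elliptic curves, and $\chi({\cal O}_\MM)=0$. By the canonical bundle formula, the Kodaira dimension being one means that
$$2g_0-2+\sum_j\Bigl(1-\frac1{m_j}\Bigr)>0.$$
So the orbifold $(B_0,(m_j))$ is hyperbolic, and it is finitely covered by a smooth curve $B$ of genus at least two. The normalised pull back of $\MM$ is an unramified cover of $\MM$, and a smooth elliptic fibration over $B$. Its $j$-invariant is a holomorphic function on $B$, hence is constant. So this fibration is locally trivial. Its structure group is a finite extension of the group of translations of the fibre. After a further finite unramified cover of $B$, it is principal.\\

If the cover is a torus, it is flat by Proposition \ref{tore}. From now on, we assume that $\pi:\MM\to B$ is a principal bundle as in Claim 1, with structure group $T$. By Proposition \ref{tore}, $T$ acts isometrically, and its action is generated by a nowhere vanishing, parallel section $\xi$ of $T^{1,0}\MM$. In particular $R(\,\cdot\,,\,\cdot\,)\xi=0$, and $h(\xi,\xi)$ is constant.\\

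\noindent{\em Claim 2.} If $h(\xi,\xi)=0$, then $g$ is flat and $B$ has genus one.\medskip

\noindent{\em Proof.} Flatness follows from Lemma \ref{algebrique}. The $(1,0)$-form $h(\,\cdot\,,\xi)$ is parallel, hence holomorphic and nowhere zero. It is $T$-invariant and vanishes on $\xi$. So it descends to a nowhere vanishing holomorphic 1-form on $B$.\\

\noindent{\em Claim 3.} If $h(\xi,\xi)\neq0$, then $g$ is flat and $B$ has genus one.\medskip

\noindent{\em Proof.} The splitting $T^{1,0}\MM=\C\xi\oplus\xi^\perp$ is parallel and $T$-invariant. So $g$ induces a definite K\"ahler metric on $B$, and is locally the product of this metric and of a flat one. Let $\sigma$ be the first Chern form of the metric of $B$. Then $\pi^\ast\sigma$ is the first Chern form $\frac{\ii}{2\pi}\tr R$ of $\MM$. By Lemma \ref{algebrique}, $\sigma\geqslant0$, and $\sigma>0$ at the image of any point where $R\neq0$. But $\int_B\sigma=\chi(B)\leqslant0$. Hence $R=0$ everywhere and $\chi(B)=0$.\\

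So $g$ is flat and, by \ref{rappels_surfaces}, the cover is a torus or a primary Kodaira surface. Tori obviously occur. For Kodaira surfaces, see Remark \ref{kodaira}.\fin

\begin{rem}
The method of going through the classification of surfaces was used by Petean \cite{petean} for indefinite K\"ahler--Einstein metrics. Here the metric is not known beforehand to be Einstein, and Proposition \ref{tore} replaces this assumption.
\end{rem}

\section{Compact quotients of cubic prepotentials}\label{construction}

\subsection{The general construction}

\begin{notation}\label{donnees}
Let $V=P\oplus X\oplus P^\ast$, where $P$ and $X$ are real vector spaces with given bases. We write its elements as $v=(a,\xi,\alpha)$. We fix the following data, all defined over $\Q$.\medskip

-- A symmetric bilinear form $b$ with $b(v,v)=2\alpha(a)+b_X(\xi,\xi)$, where $b_X$ is nondegenerate.\medskip

-- A homogeneous cubic polynomial $f$ on $V$, independent of $\alpha$ and of degree at most two in $\xi$. Its polarisation $c$ is normalised by $f(v)=\frac16c(v,v,v)$.\medskip

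-- A unipotent algebraic subgroup $\UU\subset\GL(V)$ preserving $f$.\medskip

\noindent For $t\in V$ we set $N_t=b+c(t,\,\cdot\,,\,\cdot\,)$, so that $N_t(v,v)=b(v,v)+2\,\partial_tf(v)$. On $V_\C$ we consider the prepotential
$$F(z)=\tfrac\ii2\,b(z,z)+f(z).$$
The imaginary part of its Hessian at $z$ is $N_{\im z}$.
\end{notation}

Passing from a real cubic to this prepotential is the rigid r-map, see \cite{alekseevsky-cortes}. What we add is a condition yielding compact quotients.

\begin{prop}\label{quotient}
Assume that:
\begin{center}
{\bf ($\ast$)}\quad for each $t\in V$ there is exactly one $A\in\UU$ with $N_t(A\,\cdot\,,A\,\cdot\,)=b$.
\end{center}
Then $F$ defines a special K\"ahler structure on the whole of $V_\C$, whose signature is that of $b$. It is Ricci-flat, and complete for $D$ and for $\nabla$. It is invariant under a simply transitive nilpotent Lie group $G$ that contains a cocompact lattice $\Gamma$. So it descends to the compact nilmanifold $\Gamma\backslash V_\C$.
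\end{prop}

\noindent{\bf Proof.} By {\bf ($\ast$)}, each $N_t$ has the signature and the determinant of $b$. So \ref{prepotentiel} applies on all of $V_\C$. The Ricci form is a multiple of $\partial\overline\partial\log|\det N|$, hence is zero.\medskip

{\em The group.} Let $A\in\UU$ and $t\in V$. As $A$ preserves $c$:
$$N_{Ay+t}(A\,\cdot\,,A\,\cdot\,)=N_t(A\,\cdot\,,A\,\cdot\,)+c(y,\,\cdot\,,\,\cdot\,).$$
So the map $y\mapsto Ay+t$ preserves the field of forms $y\mapsto N_y$ if and only if $N_t(A\,\cdot\,,A\,\cdot\,)=b$. It follows that
$$G=\bigl\{z\mapsto Az+s+\ii t\ ;\ s,t\in V,\ A\in\UU,\ N_t(A\,\cdot\,,A\,\cdot\,)=b\bigr\}$$
is a group of holomorphic isometries of $V_\C$. By {\bf ($\ast$)} it acts simply transitively. It is the group of real points of a unipotent algebraic group defined over $\Q$. By Malcev's criterion (\cite{raghunathan}, Theorem 2.12), it contains a cocompact lattice $\Gamma$.

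Let us check that $G$ preserves $\nabla$. For $\gamma:z\mapsto Az+s+\ii t$ in $G$, we have, modulo complex affine functions of $z$:
\begin{align*}
F(\gamma z)&\equiv\tfrac\ii2\,b(Az,Az)+f(z)+\tfrac12\,c(s+\ii t,Az,Az)\\
&\equiv F(z)+\tfrac12\,c(s,Az,Az).
\end{align*}
Differentiating, we get $\dd F_{\gamma z}\circ A=\dd F_z+c(s,Az,A\,\cdot\,)+\text{constant}$. As $A$, $s$ and $c$ are real, $\gamma$ acts affinely in the coordinates $(\re z,\re\dd F_z)$.\medskip

{\em Completeness of $D$.} Since $f$ does not depend on $\alpha$, the matrix of $N_t$ is block anti-triangular. So the restriction of $N_t$ to $X$ is nondegenerate. Since $f$ has degree at most two in $\xi$, this restriction depends only on the $P$-component $a$ of $t$. We denote it by $N^X_a$. A curve $z=(a,\xi,\alpha)$ in $V_\C$ is a geodesic if and only if
$$N_{\im z}(\ddot z,\,\cdot\,)+\tfrac1{2\ii}\,c(\dot z,\dot z,\,\cdot\,)=0.$$
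Evaluated on $P^\ast$, this reads $\ddot a=0$. Evaluated on $\xi'\in X$, it then reads:
$$N^X_{\im a}(\ddot\xi,\xi')+\tfrac1{2\ii}\bigl(c(\dot a,\dot a,\xi')+2\,c(\dot a,\dot\xi,\xi')\bigr)=0.$$
This is an inhomogeneous linear equation for $\dot\xi$, with coefficients defined for all times. Evaluated on $P$, the geodesic equation finally gives $\ddot\alpha$ in terms of the functions already found. So all geodesics are defined on $\R$.\medskip

{\em Completeness of $\nabla$.} Set $\Phi(y)=\frac12b(y,y)+f(y)$. At $z=x+\ii y$, the developing map of $\nabla$ takes the value $\bigl(x,\ \dd f_x-\dd\Phi_y\bigr)$. So we have to see that $y\mapsto\dd\Phi_y$ is a bijection from $V$ to $V^\ast$. Take $y=(a,\xi,\alpha)$. The restriction of $\dd\Phi_y$ to $P^\ast$ is $a$. Its restriction to $X$ is $N^X_a(\xi,\,\cdot\,)$ plus a function of $a$. Its restriction to $P$ is $\alpha$ plus a function of $(a,\xi)$. This triangular system has exactly one solution for each right hand side.\fin

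\begin{rem}\label{kodaira}
Take $P=\R$, $X=\{0\}$, $f=\frac16a^3$, and let $\UU$ consist of the maps $(a,\alpha)\mapsto(a,\alpha+ra)$. For $t=(t_a,t_\alpha)$ we have $N_t(v,v)=2a\alpha+t_aa^2$. So {\bf ($\ast$)} holds, with $r=-\frac12t_a$. The group $G$ is not abelian, so $\Gamma$ is not virtually abelian, and the surface $\Gamma\backslash\C^2$ is not finitely covered by a torus. By \S\ref{surfaces}, it is finitely covered by a primary Kodaira surface. Its universal cover is one of the flat models of \cite{bc2}. This completes the proof of Theorem \ref{principal} {\bf (a)}.
\end{rem}

\subsection{A curved threefold}\label{dimtrois}

\noindent{\bf Proof of Theorem \ref{principal} (b).} Take $P=X=\R$ and:
$$b(v,v)=2a\alpha+\xi^2,\qquad f(v)=\tfrac12\,a^2\xi.$$
Let $\UU$ be the group of the maps $A:(a,\xi,\alpha)\mapsto(a,\xi,\alpha+r\xi+r'a)$, with $r,r'\in\R$. It preserves $f$. For $t=(t_a,t_\xi,t_\alpha)$:
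$$N_t(Av,Av)-b(v,v)=2(r+t_a)\,a\xi+(2r'+t_\xi)\,a^2.$$
So {\bf ($\ast$)} holds, and Proposition \ref{quotient} gives a compact threefold of signature $(2,1)$, complete for both connections. At the origin, $\Sigma_0$ contains $c(\partial_a,\partial_a,\,\cdot\,)=\dd\xi$, and $h^\ast(\dd\xi,\dd\xi)=1$. By Lemma \ref{formule} the metric is not flat.

Changing $g$ into $-g$ gives the signature $(1,2)$. Products of these two threefolds with flat tori give all the signatures with $p,q\geqslant1$ and $p+q\geqslant3$.\fin

\subsection{Large holonomy algebras}\label{grande}

At the origin we have $N=b$. For $u\in V$, let $S_u\in\End(V)$ be defined by $b(S_u\,\cdot\,,\,\cdot\,)=c(u,\,\cdot\,,\,\cdot\,)$. Then (\ref{R1}) reads:
\begin{equation}\label{R3}
R(u,\overline{u'})=\tfrac14\,S_{u'}S_u\qquad\text{for }u,u'\in V\subset V_\C=T_0^{1,0}V_\C.
\end{equation}
Under {\bf ($\ast$)}, $\det(\Id+S_u)=1$ for all $u$, so the $S_u$ form a linear space of nilpotent operators. To get a non-solvable holonomy, their products must not be simultaneously triangular. We use for this a self adjoint version of the classical linear spaces of nilpotent matrices that are not triangularisable, see {\em e.g.\@} \cite{mor}.

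\begin{notation}\label{grand_exemple}
Let $P=\R^{2k}$, with its standard symplectic form $\omega_P$. Let $K=\R^2$, with its area form $\omega_K$ and its Euclidean product $\langle\,\cdot\,,\,\cdot\,\rangle$. Define $j\in\End(K)$ by $\langle jx,x'\rangle=\omega_K(x,x')$, so that $j^2=-\Id$. On $Y=P\otimes K$, the form $\eta=\omega_P\otimes\omega_K$ is symmetric, of signature $(2k,2k)$. We take $X=Y\oplus K$, write $v=(a,y,x,\alpha)$, and set:
$$b(v,v)=2\alpha(a)+\eta(y,y)+\langle x,x\rangle,\qquad f(v)=\eta(y,a\otimes x).$$
The signature of $b$ is $(4k+2,4k)$. Finally $\UU$ is the unipotent group of the maps
$$A:(a,y,x,\alpha)\longmapsto\bigl(a,\ y+a_0\otimes x,\ x,\ \alpha+L(y,x)\bigr),$$
where $a_0\in P$ and $L:X\to P^\ast$ is linear.
\end{notation}

\noindent{\bf Proof of Theorem \ref{holonomie}.} We use the data \ref{grand_exemple}.\\

\noindent{\em Claim 1.} The group $\UU$ preserves $f$, and {\bf ($\ast$)} holds.\medskip

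\noindent{\em Proof.} For all $a',a''\in P$ and $x\in K$:
\begin{equation}\label{isotrope}
\eta(a'\otimes x,a''\otimes x)=\omega_P(a',a'')\,\omega_K(x,x)=0.
\end{equation}
This shows that $f\circ A=f$. For $t=(t_a,t_y,t_x,t_\alpha)$ we have
$$\partial_tf(v)=\eta(y,t_a\otimes x)+\eta(t_y,a\otimes x)+\eta(y,a\otimes t_x).$$
Using (\ref{isotrope}) twice, we obtain:
\begin{align*}
\tfrac12\bigl(N_t(Av,Av)-b(v,v)\bigr)={}&\eta\bigl(y,(a_0+t_a)\otimes x\bigr)\\
&+L(y,x)(a)+\eta(t_y,a\otimes x)+\eta(y+a_0\otimes x,a\otimes t_x).
\end{align*}
The first line of the right hand side does not involve $a$, and it vanishes identically if and only if $a_0=-t_a$. The second line is bilinear in $a$ and $(y,x)$, and it vanishes identically for exactly one $L$.\\

So Proposition \ref{quotient} gives a compact nilmanifold, complete for both connections. Let $\hol$ be its holonomy algebra at the origin, and $\hol_\C=\hol\oplus\ii\hol\subset\End(V_\C)$. Below, an endomorphism of $Y_\C$ is extended by zero on $P_\C\oplus K_\C\oplus P_\C^\ast$.\\

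\noindent{\em Claim 2.} For each trace free $e\in\End(P_\C)$, both $e\otimes j$ and $e\otimes\Id$ lie in $\hol_\C$.\medskip

\noindent{\em Proof.} For $u\in P$, $c(u,v,v')=\eta(y,u\otimes x')+\eta(y',u\otimes x)$. So $S_u$ vanishes on $P\oplus P^\ast$, and exchanges $K$ and $Y$ through:
$$S_u(x)=u\otimes x,\qquad S_u(a'\otimes x)=\omega_P(a',u)\,jx.$$
For $u,u'\in P$ set $e=\omega_P(\,\cdot\,,u)\,u'$, whose trace is $\omega_P(u',u)$. Then $S_{u'}S_u$ equals $e\otimes j$ on $Y$, equals $-(\tr e)\,j$ on $K$, and vanishes on $P\oplus P^\ast$. By (\ref{R3}) it lies in $\hol_\C$. These endomorphisms $e$ span $\End(P_\C)$, so $e\otimes j\in\hol_\C$ for each trace free $e$. Lastly $[e\otimes j,e'\otimes j]=-[e,e']\otimes\Id$, and $\mathfrak{sl}(P_\C)$ is spanned by its brackets.\\

Let $\kappa\in K_\C$ be an eigenvector of $j$. Then $\overline\kappa$ is an eigenvector for the other eigenvalue, and $\omega_K(\kappa,\overline\kappa)$ is a non-zero imaginary number. Set $Y_+=P_\C\otimes\kappa$ and $Y_-=P_\C\otimes\overline\kappa$. By Claim 2:
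$$\mathfrak{sl}(Y_+)\oplus\mathfrak{sl}(Y_-)\subset\hol_\C.$$
At the origin $h(v,v')=b(v,\overline{v'})$. So $Y_+$ and $Y_-$ are $h$-orthogonal to each other and to $P_\C\oplus K_\C\oplus P^\ast_\C$. Besides,
$$h(a\otimes\kappa,a'\otimes\kappa)=\omega_P(a,\overline{a'})\,\omega_K(\kappa,\overline\kappa),$$
so $h$ has signature $(k,k)$ on $Y_+$, and likewise on $Y_-$. Since $\End(V_\C)=\mathfrak u(h)\oplus\ii\,\mathfrak u(h)$, we have $\hol=\hol_\C\cap\mathfrak u(h)$. Therefore:
$$\hol\supset\su(Y_+)\oplus\su(Y_-)\simeq\su(k,k)\oplus\su(k,k).$$
For the last assertion, Ado's theorem embeds any finite dimensional real Lie algebra in some $\mathfrak{gl}(k,\R)$, and $\mathfrak{gl}(k,\R)\subset\mathfrak{so}(k,k)\subset\su(k,k)$.\fin

\begin{rem}
The curved examples above are Ricci-flat. So, by Corollary \ref{calabi_yau}, their complex structures admit no positive definite K\"ahler metric.
\end{rem}

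\begin{rem}\label{limites}
Two questions are not settled here.\medskip

{\bf (1)} In Notation \ref{donnees}, the constant vector fields with values in $P_\C^\ast$ are parallel and isotropic. So our examples have reducible holonomy. I do not know whether a compact special K\"ahler manifold can have irreducible restricted holonomy in complex dimension $n\geqslant2$.\medskip

{\bf (2)} The proof of Theorem \ref{principal} {\bf (a)} depends on compactness. I do not know whether a complete, non-compact special K\"ahler surface of signature $(1,1)$ has to be flat.
\end{rem}

\end{document}
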